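\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb F}
\newcommand{\eqdef}{\triangleq}
\newcommand{\T}{\intercal}
\newcommand{\bfs}{\bm{s}}

\title[Generalized covering radii of BCH codes]{A Short Proof of the
  Common-Core Bound for Generalized Covering Radii of Binary Primitive
  BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the \(t\)-th generalized covering radius of the
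binary primitive \(e\)-error-correcting BCH code of length \(2^m-1\) is at
most \((t+1)e-1\) whenever \(2^{m/2}>2t(e-1)e^2(e!)^t\).  This range
contains the one obtained by Belinsky and Zabokritskiy, and it lowers the
leading term of the sufficient extension degree from \(4t\log_2(e!)\) to
\(2t\log_2(e!)\).  The proof confines the shared locators to a line and
solves for the remaining locators in Laurent series.  It uses one
determinant identity, together with the Riemann--Roch and Hasse--Weil
theorems for a single curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

How many parity-check columns are needed to produce several syndromes at
once?  For a binary linear code \(C\), the generalized covering radius
\(R_t(C)\) of Elimelech, Firer, and Schwartz~\cite{EFS} is the least \(r\)
such that any \(t\) syndromes lie in the binary span of some set of at most
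\(r\) columns.

Let \(q=2^m\) and \(F=\F_q\), and write \(C_{e,m}\) for the binary primitive
narrow-sense BCH code with length \(q-1\) and designed distance \(2e+1\).
Its parity-check columns are the vectors
\[
 h_e(x)\eqdef(x,x^3,\ldots,x^{2e-1})^\T
 \qquad(x\in F^*),
\]
and \(x\) is called the \emph{locator} of the column.  A \emph{common-core
representation} of targets \(\bfs_1,\ldots,\bfs_t\in F^e\) is a solution in
\(F\) of
\begin{equation}
\label{eq:common-core}
 \sum_{u=1}^{e-1}h_e(z_u)+\sum_{\ell=1}^{e}h_e(x_{i,\ell})=\bfs_i
 \qquad(1\leq i\leq t).
\end{equation}
The locators may vanish or coincide.  The \emph{core}
\(z_1,\ldots,z_{e-1}\) is shared by all targets, so at most \((t+1)e-1\)
columns are involved.

At order one, the radius is \(2e-1\) for large \(m\); effective ranges
are given by Cohen~\cite{Cohen} and by Kavut and Tutdere~\cite{KT}.  The
second radius was determined for two errors in~\cite{YS} and for three
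errors in~\cite{EZ}.  Xiong and Yip~\cite{XY} treated all orders for
\(e=2\) by means of one shared locator.

Belinsky and Zabokritskiy~\cite{BZ} studied the
system~\eqref{eq:common-core} for general \(e\), at first through the Galois
groups of its completion covers.  Xiong, Yip, and Zullo~\cite{XYZ} then
found a much simpler argument, which solves it for all targets when
\(q>2D_e^{4t}\), where \(D_e\eqdef\prod_{j=1}^{e}(2j-1)\).  They select a
component of the solution variety through a smooth rational point at
infinity, bound its degree by B\'ezout's inequality, and apply the explicit
Lang--Weil estimate of Cafure and Matera~\cite{CM}.  The main theorem of the
revised paper~\cite[Theorem~1.1]{BZ} weakens the hypothesis to
\(q>2L_{e,t}^{\,4}\) for \(e,t\geq2\), where
\begin{equation}
\label{eq:old-budget}
\begin{split}
 P_e(w)&\eqdef e!+D_e\sum_{u=1}^{e-2}w^u+e!\,w^{e-1},\\
 \Gamma_{e,t}&\eqdef\sum_{v=0}^{e-1}[w^v]P_e(w)^t,
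 \qquad L_{e,t}\eqdef\min\{D_e^t,\Gamma_{e,t}\},
\end{split}
\end{equation}
and \([w^v]\) is the coefficient of \(w^v\).  That proof estimates the degree
of the same component using mixed degrees, positivity of excess
intersections, and multigraded Hilbert polynomials.

We prove this theorem, in a larger range, without estimating the degree of
that component.  Put
\[
 M_{e,t}\eqdef t(e-1)e^2(e!)^t.
\]

\begin{theorem}[Common-core bound]
\label{thm:main}
Let \(e\geq2\) and \(t\geq1\), and suppose that
\[
 q=2^m>4M_{e,t}^{\,2}.
\]
Then~\eqref{eq:common-core} has a solution in \(F\) for all
\(\bfs_1,\ldots,\bfs_t\in F^e\), and consequently
\[
 R_t(C_{e,m})\leq(t+1)e-1.
\]
For \(t\geq2\) one has \(4M_{e,t}^{\,2}\leq L_{e,t}^{\,4}\), so both
conclusions hold whenever \(q>2L_{e,t}^{\,4}\).
\end{theorem}

The idea is to take \(z_u=a_uT\), with fixed distinct \(a_u\in F^*\) and one
variable \(T\).  In characteristic two, a second copy of the core cancels
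the first, and this approximate solution lifts to an exact solution in
Laurent series in \(T^{-1}\).  The series generate a function field of degree
at most \((e!)^t\) over \(F(T)\).  Its constant field is \(F\), because the
series have coefficients in \(F\), and its genus is at most \(M_{e,t}\).
The Hasse--Weil bound then provides a rational place at which all the series
can be evaluated.

Several ingredients come from earlier work.  The approximate solution and
its Vandermonde Jacobian are the point at infinity
of~\cite[Proposition~3.2]{XYZ}.  Recovering locators from their power sums
by linear algebra is classical in BCH decoding~\cite{Peterson}, and the
Hankel form of this step gives the factor \(e!\)
in~\cite[Lemma~4.3]{BZ}.  Cohen~\cite{Cohen} reduced the ordinary covering
problem to splitting a member of a one-parameter family of polynomials.
Controlling a constant field through one split place is a standard device,
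used for example by Micheli~\cite{Micheli}, and our genus estimate is the
argument of~\cite[Proposition~3.11.1]{Stichtenoth}.  The new step is the
restriction of the core to a line, which allows these tools to replace both
the intersection theory and the Lang--Weil estimate.

The known lower bounds apply in the new range and give the following.

\begin{corollary}[Two-sided bounds]
\label{cor:two-sided}
Under the hypotheses of Theorem~\ref{thm:main},
\[
 \sum_{j=0}^{t-1}\left\lceil\frac{2e-1}{2^j}\right\rceil
 \leq R_t(C_{e,m})\leq(t+1)e-1.
\]
In particular, \(R_2(C_{e,m})=3e-1\) for \(q>4M_{e,2}^{\,2}\).  If also
\(q\geq2^{t(et-1)}/(et-1)!\), then \(et\leq R_t(C_{e,m})\leq et+e-1\).
\end{corollary}

\paragraph{Our contributions.}
\begin{itemize}
\item We prove~\cite[Theorem~1.1]{BZ} in full from two short lemmas, which
treat all targets alike and use no result of~\cite{BZ} or~\cite{XYZ}.
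\item We reduce the sufficient extension degree to
\(2t\log_2(e!)+2\log_2t+O_e(1)\), compared with
\(4t\log_2(e!)+O_e(\log t)\) in~\cite{BZ}.
\end{itemize}

Section~\ref{sec:preliminaries} lists the textbook facts we use and recalls
the lower bounds.  Section~\ref{sec:line} contains the whole proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:low-order} evaluates the bounds
at orders two and three.

\section{Preliminaries and lower bounds}
\label{sec:preliminaries}

We use the formula for \(h_e(x)\) over any field containing \(F\), so that
\(h_e(0)=0\).  The code \(C_{e,m}\) is the kernel of the map
\(\F_2^{F^*}\to F^e\) given by \(c\mapsto\sum_xc_xh_e(x)\), and the syndromes
form its image.

\subsection{Function fields}

Let \(K\) be an algebraic function field of one variable with full constant
field \(F\) and genus \(g\).  For a divisor \(A\), let \(\mathcal L(A)\) be
its Riemann--Roch space.  We need three
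facts~\cite[Theorems~1.4.11, 1.5.17, and~5.2.3]{Stichtenoth}.
\begin{enumerate}
\item[(F1)] The pole divisor of \(y\in K\setminus F\) has degree
\([K:F(y)]\).
\item[(F2)] (Riemann--Roch.)  If \(\deg A\geq2g-1\), then
\(\dim_F\mathcal L(A)=\deg A+1-g\).
\item[(F3)] (Hasse--Weil.)  The field \(K\) has at least \(q+1-2g\sqrt q\)
rational places, that is, places with residue field \(F\).
\end{enumerate}

Our function field will lie inside the Laurent series field
\[
 \Omega\eqdef F((T^{-1})).
\]
Note that \(F\) is algebraically closed in \(\Omega\).  Indeed, a nonzero
element algebraic over \(F\) is a root of unity and so has valuation zero.
Subtracting its constant term leaves an algebraic element of positive
valuation, which must be zero.

\subsection{The lower bounds}

The next proposition is known; see~\cite[Section~2]{BZ}
and~\cite[Section~2]{XYZ}, which build on~\cite{EFS,XY}.  It is used only in
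Corollary~\ref{cor:two-sided}, and we recall the proof for completeness.

\begin{proposition}[Griesmer and counting bounds]
\label{prop:lower}
Let \(e\geq2\) and \(t\geq1\), and suppose that every vector in \(F^e\) is a
syndrome.
\begin{enumerate}
\item If \(m\geq t\), then
\(R_t(C_{e,m})\geq\sum_{j=0}^{t-1}\lceil(2e-1)/2^j\rceil\).
\item If \(q\geq et\) and \(q\geq2^{t(et-1)}/(et-1)!\), then
\(R_t(C_{e,m})\geq et\).
\end{enumerate}
\end{proposition}

\begin{proof}
Take \(\gamma_1,\ldots,\gamma_t\in F\) independent over \(\F_2\).  Suppose
that words \(c_1,\ldots,c_t\) supported on \(I\subseteq F^*\) have syndromes
\((0,\ldots,0,\gamma_i)^\T\).  They span a \(t\)-dimensional subcode of
\(C_{e-1,m}\), whose minimum distance is at least \(2e-1\) by the BCH bound.
A binary code of dimension \(t\) and minimum distance at least \(d\) has
length at least \(\sum_{j<t}\lceil d/2^j\rceil\)~\cite{Griesmer}.  Applying
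this on \(I\) proves~(1).

For~(2), put \(r=et-1\).  The number of \(t\)-tuples of syndromes that lie
in the span of some \(r\) columns is at most
\(\binom{q-1}{r}2^{rt}<q^r2^{rt}/r!\leq q^{et}\).  Hence some tuple needs
more than \(r\) columns.
\end{proof}

\section{The common-core bound along a line}
\label{sec:line}

We first solve~\eqref{eq:common-core} in \(\Omega\), one target at a time,
with a core that does not depend on the target.  We then show that solutions
of this kind can be specialized simultaneously to \(F\).

\subsection{Completing one target}

\begin{lemma}[Completion in Laurent series]
\label{lem:completion}
Let \(a_1,\ldots,a_e\in F\) be distinct, with \(a_e=0\).  For every
\(\bfs=(\sigma_1,\ldots,\sigma_e)^\T\in F^e\) there are
\(x_1,\ldots,x_e\in\Omega\) such that
\begin{equation}
\label{eq:one-target}
 \sum_{u=1}^{e-1}h_e(a_uT)+\sum_{\ell=1}^{e}h_e(x_\ell)=\bfs.
\end{equation}
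Moreover, \(x_1,\ldots,x_e\) are the roots in \(Y\) of a polynomial
\(G\in F[T,Y]\) with \(\deg_YG=e\) and \(\deg_TG\leq e^2\).
\end{lemma}

\begin{proof}
Put \(\tau=T^{-1}\) and \(x_\ell=TX_\ell\).  Since the characteristic is
two, \eqref{eq:one-target} becomes
\begin{equation}
\label{eq:hensel}
 \sum_{\ell=1}^{e}X_\ell^{2j-1}
 =\sum_{\ell=1}^{e}a_\ell^{2j-1}+\sigma_j\tau^{2j-1}
 \qquad(1\leq j\leq e).
\end{equation}
Modulo \(\tau\), a solution is \(X_\ell=a_\ell\).  The Jacobian there is the
Vandermonde matrix \(J=\bigl((a_\ell^2)^{j-1}\bigr)_{j,\ell}\), which is
invertible because the \(a_\ell^2\) are distinct.  We lift as in Hensel's
lemma: for \(k\geq1\) and \(v\in F^e\), adding \(\tau^kv\) to a vector
\(X\equiv(a_\ell)_\ell\pmod\tau\) changes the left sides
of~\eqref{eq:hensel} by \(\tau^kJv\) modulo \(\tau^{k+1}\), so a solution
modulo \(\tau^k\) extends to one modulo \(\tau^{k+1}\).  The limit is a
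solution with \(X_\ell\in a_\ell+\tau F[[\tau]]\).  In particular, the
\(x_\ell\) are distinct.

Let \(p_r\eqdef\sum_{\ell}x_\ell^r\).  For \(0\leq r\leq2e-1\), this is a
polynomial in \(T\) over \(F\) of degree at most \(r\).  For odd \(r\) the
claim is read from~\eqref{eq:one-target}, and the other cases follow from
\(p_0=e\bmod2\) and \(p_{2r}=p_r^2\).  Define
\[
 G\eqdef\det
 \begin{pmatrix}
  p_0&p_1&\cdots&p_e\\
  \vdots&\vdots&&\vdots\\
  p_{e-1}&p_e&\cdots&p_{2e-1}\\
  1&Y&\cdots&Y^e
 \end{pmatrix}\in F[T,Y].
\]
Each term of the determinant has degree at most
\(\sum_{r=0}^{e-1}r+\sum_{k=0}^{e}k=e^2\) in \(T\).  Let
\(V=(x_\ell^r)_{0\leq r<e,\,1\leq\ell\leq e}\).  The displayed matrix is the
product of \(\operatorname{diag}(V,1)\) and the Vandermonde matrix with rows
\((1,y,\ldots,y^e)\), for \(y=x_1,\ldots,x_e,Y\).  Therefore
\[
 G=(\det V)^2\prod_{\ell=1}^{e}(Y-x_\ell),
\]
and \(\det V\neq0\) because the \(x_\ell\) are distinct.
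\end{proof}

\subsection{From Laurent series to field elements}

The second lemma makes no reference to codes.  It bounds the genus and the
number of poles together, so no ramification has to be computed.

\begin{lemma}[Specialization]
\label{lem:specialization}
Let \(y_1,\ldots,y_n\in\Omega\), and suppose that \(G_j(T,y_j)=0\) for
nonzero polynomials \(G_j\in F[T,Y]\) with \(\deg_TG_j\leq d\).  Put
\(K=F(T,y_1,\ldots,y_n)\) and \(N=[K:F(T)]\).  If
\[
 \sqrt q>2ndN,
\]
then there is an \(F\)-algebra homomorphism
\(F[T,y_1,\ldots,y_n]\to F\).
\end{lemma}

\begin{proof}
Since \(K\subseteq\Omega\), its full constant field is \(F\); let \(g\) be
its genus.  Let \(A_0,A_1,\ldots,A_n\) be the pole divisors of
\(T,y_1,\ldots,y_n\), with \(A_j=0\) when \(y_j\in F\), and put
\(\nu_j=[F(T,y_j):F(T)]\).  By~(F1), \(\deg A_0=N\).  If \(y_j\notin F\),
then \(y_j\) is transcendental over \(F\), so \(G_j(T,y_j)=0\) is a
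nontrivial equation of degree at most \(d\) for \(T\) over \(F(y_j)\).
Thus~(F1) gives
\begin{equation}
\label{eq:poles}
 \deg A_j=[K:F(T,y_j)]\,[F(T,y_j):F(y_j)]\leq\frac{N}{\nu_j}\,d.
\end{equation}
This bound on \(\deg A_j\) also holds when \(y_j\in F\).

The monomials \(\prod_jy_j^{k_j}\) with \(0\leq k_j<\nu_j\) span \(K\) over
\(F(T)\).  Choose a basis \(w_1,\ldots,w_N\) among them.  It lies in
\(\mathcal L(A)\), where \(A\eqdef\sum_{j=1}^{n}(\nu_j-1)A_j\).  The
elements \(T^rw_i\) with \(0\leq r\leq k\) are independent over \(F\) and
lie in \(\mathcal L(A+kA_0)\).  For large \(k\), (F2) yields
\((k+1)N\leq\deg A+kN+1-g\), that is,
\[
 g\leq\deg A+1-N.
\]
Put \(b\eqdef\sum_{j=0}^{n}\deg A_j\geq1\).  Adding \(b\) to both sides and
using~\eqref{eq:poles}, we obtain
\[
 g+b\leq1+\sum_{j=1}^{n}\nu_j\deg A_j\leq1+ndN.
\]
By~(F3), the number of rational places of \(K\) is at least
\[
 q+1-2g\sqrt q
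 \geq\bigl(q-2ndN\sqrt q\bigr)+1+2(b-1)\sqrt q>b.
\]
At most \(b\) places are poles of one of \(T,y_1,\ldots,y_n\).  Evaluation
at any other rational place is the required homomorphism.
\end{proof}

\subsection{The return to BCH support and comparison of thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since \(q\geq e\), we may fix distinct \(a_1,\ldots,a_e\in F\) with
\(a_e=0\).  Applying Lemma~\ref{lem:completion} to each target gives
\(x_{i,\ell}\in\Omega\) that solve~\eqref{eq:common-core} with
\(z_u=a_uT\).  The field generated over \(F(T)\) by all the \(x_{i,\ell}\)
is a compositum of \(t\) splitting fields of polynomials of degree \(e\).
Its degree \(N\) is therefore at most \((e!)^t\).

Let \(y_1,\ldots,y_n\) be the \(x_{i,\ell}\) with \(\ell<e\), so that
\(n=t(e-1)\).  The first coordinate of~\eqref{eq:common-core} is linear and
shows that each \(x_{i,e}\) lies in \(F[T,y_1,\ldots,y_n]\) as well.  With
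\(d=e^2\) we have
\[
 2ndN\leq2M_{e,t}<\sqrt q.
\]
Lemma~\ref{lem:specialization} supplies a homomorphism from this ring to
\(F\) that fixes \(F\).  It carries our solution of~\eqref{eq:common-core}
to a solution in \(F\).  The nonzero locators of that solution index at most
\((t+1)e-1\) columns, and every target is in their binary span.

It remains to compare thresholds for \(t\geq2\).  Write \(E=e!\).  Since
\(D_e/E=\prod_{j=1}^{e}(2j-1)/j\geq3/2\), we have \(D_e^t\geq2E^t\).  The
terms \(v=0\) and \(v=e-1\) in~\eqref{eq:old-budget} each contribute at
least \(E^t\) to \(\Gamma_{e,t}\).  Hence \(L_{e,t}\geq2E^t\).  On the other
hand, \(t\leq2^{t-1}\leq2E^{t-2}\) and \((e-1)e^2\leq E^2\).  It follows
that
\[
 2M_{e,t}\leq4E^{2t}\leq L_{e,t}^{\,2},
\]
and squaring completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two-sided}]
Theorem~\ref{thm:main} gives the upper bound and shows that every vector in
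\(F^e\) is a syndrome.  Its hypothesis implies \(q>2^t\) and \(q>et\), so
Proposition~\ref{prop:lower} gives the lower bounds.  For \(t=2\), the
Griesmer sum is \((2e-1)+e=3e-1\).
\end{proof}

The table shows the least \(m\) allowed by each of the three hypotheses.
\begin{center}
\begin{tabular}{ccrrr}
\hline
\(e\)&\(t\)&\(q>2D_e^{4t}\)~\cite{XYZ}&\(q>2L_{e,t}^{\,4}\)~\cite{BZ}
 &\(q>4M_{e,t}^{\,2}\)\\
\hline
4&2&55&55&34\\
3&8&127&115&58\\
4&8&216&199&93\\
8&16&1342&1193&518\\
\hline
\end{tabular}
\end{center}
Specialized results remain better in some cases.  These include the
threshold of~\cite[Theorem~IV.2]{XY} for \(e=2\) and the range \(m\geq5\)
of~\cite{EZ} for \((e,t)=(3,2)\).

\section{Second- and third-order bounds}
\label{sec:low-order}

The following ranges improve those in Theorem~1.2, Corollary~3.3, and the
exact part of Theorem~3.1 of~\cite{BZ}.

\begin{corollary}[Explicit ranges]
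For \(e=4,5,6,7,8\), one has \(R_2(C_{e,m})=3e-1\) when
\(m\geq34,45,57,70,83\), respectively.  At order three,
\begin{align*}
 10&\leq R_3(C_{3,m})\leq11\quad(m\geq30),&
 13&\leq R_3(C_{4,m})\leq15\quad(m\geq44),\\
 17&\leq R_3(C_{5,m})\leq19\quad(m\geq60),&
 20&\leq R_3(C_{6,m})\leq23\quad(m\geq78).
\end{align*}
\end{corollary}

\begin{proof}
For \(e=4,\ldots,8\), the values of \(2M_{e,2}\) are
\[
 110{,}592,\quad 5{,}760{,}000,\quad 373{,}248{,}000,\quad
 29{,}872{,}281{,}600,\quad 2{,}913{,}258{,}700{,}800.
\]
For \(e=3,\ldots,6\), the values of \(2M_{e,3}\) are
\[
 23{,}328,\quad 3{,}981{,}312,\quad 1{,}036{,}800{,}000,\quad
 403{,}107{,}840{,}000.
\]
Each is less than \(2^{m/2}\) in the stated range, so
Corollary~\ref{cor:two-sided} applies.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

A single line of cores serves all lists of targets; only the point chosen on
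it depends on the list.  Along this line, the degree of the function field
is at most \((e!)^t\), and the genus exceeds the degree by at most a factor
\(t(e-1)e^2\).  The Hasse--Weil bound needs \(q\) to be of the order of the
square of the genus, whereas the earlier proofs need the fourth power of a
projective degree.  This accounts for the smaller threshold.

The argument does not reprove the separate results of~\cite{BZ} on the
degrees and Galois groups of the completion covers, the twelve-column bound
for four errors when \(16\leq m\leq33\), or the ten-column construction for
pure syndrome spaces.  It also leaves open the exact value of
\(R_t(C_{e,m})\) for \(t\geq3\) and large \(m\).

\end{document}
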